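\documentclass[12pt]{amsart}
\usepackage{amscd,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=red]{hyperref}

\newcommand{\A}{\mathbf{A}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sT}{\mathcal{T}}
\renewcommand{\phi}{\varphi}
\newcommand{\by}{\xrightarrow}
\newcommand{\iso}{\by{\sim}}
\newcommand{\et}{{\operatorname{\acute{e}t}}}
\newcommand{\Nis}{{\operatorname{Nis}}}
\newcommand{\eff}{{\operatorname{eff}}}
\newcommand{\car}{\operatorname{char}}
\newcommand{\Sm}{\operatorname{\mathbf{Sm}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
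\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\HI}{\operatorname{\mathbf{HI}}}
\newcommand{\DM}{\operatorname{\mathbf{DM}}}

\numberwithin{equation}{section}

\newcounter{spec}
\newenvironment{thlist}{\begin{list}{\rm{(\roman{spec})}}%
{\usecounter{spec}\labelwidth=20pt\itemindent=0pt\labelsep=10pt}}%
{\end{list}}

\newtheorem{Th}{Theorem}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Tor-rigidity of the multiplicative group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sF$ be a homotopy invariant sheaf with transfers, torsion prime to the characteristic. We prove that if one homology sheaf of $\G_m\otimes \sF$ vanishes, so do all higher ones. We use this to sharpen Kahn's reformulations of the Bloch-Kato conjecture: they hold over any perfect field and in each finite range of weights, and it is enough to test the local ring of a nodal curve. We also give a version with coefficients.
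\end{abstract}

\maketitle

\section*{Introduction}

In \cite[Th. 1]{kahn}, Kahn translates the Beilinson-Lichtenbaum conjecture modulo $l$ in two ways: as the vanishing of the higher homology of $\G_m\otimes K_n^M/l$, and as an injectivity property of Milnor $K$-theory for closed covers of semi-local schemes. The conjecture is a theorem of Rost and Voevodsky \cite{voeann}. The translation does not use their work, and is meant to open a route to another proof.

Kahn's base field is infinite and perfect, and non-exceptional when $l=2$. His way back to the conjecture goes through Levine's theorem on inverting the Bott element \cite{bott}. To reach a conclusion in a single weight, it needs all weights, and either all homological degrees or test rings of all dimensions. Our first result removes these restrictions, except for perfectness, which is kept in order to have the homotopy $t$-structure. The norm residue theorem is used nowhere in this note.

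\begin{Th}\label{T1} Let $k$ be a perfect field, $l$ a prime number invertible in $k$, and $n\ge 1$. The following are equivalent:
\begin{thlist}
\item The map $H^i(\Z/l(w))\to R^i\alpha_*\mu_l^{\otimes w}$ is bijective whenever $0\le w\le n+1$ and $i\le \min(w,n)$.
\item $H_i(\G_m\otimes K_w^M/l)=0$ for $1\le w\le n$ and all $i>0$.
\item $H_1(\G_m\otimes K_w^M/l)=0$ for $1\le w\le n$.
\item For $2\le w\le n+1$, any infinite function field $K/k$ and any Milnor square $A=A_1\times_{A_0}A_2$ of semi-local $K$-algebras, the map
\[K_w^M(A)/l\to K_w^M(A_1)/l\oplus K_w^M(A_2)/l\]
is injective.
\item For $w,K$ as in {\rm (iv)}, the map $K_w^M(A)/l\to K_w^M(K(t))/l$ is injective, where
\[A=\{f\in K(t)\mid f \text{ is regular at $0$ and $1$, and } f(0)=f(1)\}.\]
\item For $w,K$ as in {\rm (iv)}, the map $K_w^M(\partial\hat\Delta^2_K)/l\to \bigoplus_{j=0}^2K_w^M(\hat\Delta^2_{K,j})/l$ is injective.
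\end{thlist}
\end{Th}

The notation follows \cite{kahn}. Tensor products are taken in Voevodsky's category $\DM^\eff$, and $H_i=H^{-i}$ refers to the homotopy $t$-structure, with heart $\HI$. We put $K_w^M=H_0(\G_m^{\otimes w})$ and write $\alpha$ for the projection $\Sm_\et\to\Sm_\Nis$. The Milnor $K$-groups of a ring are defined by symbols and Steinberg relations. A Milnor square is a cartesian square of rings in which $A_1\to A_0$ is surjective. Finally, $\partial\hat\Delta^2_K$ is the boundary of the $2$-simplex, semi-localised at its vertices, and the $\hat\Delta^2_{K,j}$ are its three sides.

Statement (i) is the Beilinson-Lichtenbaum conjecture in weights $\le n+1$, minus the single bidegree $i=w=n+1$. Kahn's two conditions on Milnor $K$-theory lie between (iv) and (vi), so letting $n$ vary recovers his theorem. For $n=2$ we find, for instance, that the Merkurjev-Suslin theorem follows from statement (v) about $K_2^M$ and $K_3^M$ of a node.

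The conditions of Theorem \ref{T1} are known to hold, by \cite{voeann}. But the reason why (iii) implies (ii), and why (v) or (vi) implies (iii), has nothing to do with Milnor $K$-theory: it is a property of all torsion sheaves. To state it, fix $r\ge 1$ and let $Z$ be the \emph{polygon} obtained from $r$ copies $\ell_j$ of $\A^1$ ($j\in\Z/r$) by identifying $1\in \ell_j$ with $0\in \ell_{j+1}$. Thus $Z$ is a nodal cubic for $r=1$ and a triangle for $r=3$. Fix a closed embedding of $Z$ in an affine space $W$. For a function field $K/k$, let $A_K$ be the semi-local ring of $Z_K$ at its vertices and $\tilde A_K$ its normalisation. Let $R_K$ be the henselisation along $Z_K$ of the semi-local ring of $W_K$ at the same points. We have maps $R_K\to A_K\to \tilde A_K$.

\begin{Th}\label{T2} Let $k$ be perfect, and let $\sF\in \HI$ be torsion prime to the characteristic. Put $\sT_i=H_i(\G_m\otimes\sF)$. For any $i\ge 0$ and any function field $K/k$, the group $\sT_{i+1}(K)$ is a direct summand of
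\[\Ker\big(\sT_i(R_K)\to \sT_i(\tilde A_K)\big).\]
In particular, if $\sT_i=0$ for some $i\ge 0$, then $\sT_j=0$ for all $j\ge i$.
\end{Th}

The title refers to the analogy between the last assertion and the rigidity of Tor over regular local rings \cite{aus,lic}.

We can now put coefficients in Theorem \ref{T1}. For $C\in\DM^\eff$ write $\bar C=C\otimes\Z/l$ (the notation $\G_m/l$, $K_w^M/l$ is reserved for cokernels in $\HI$), and let
\[\psi^i(C):H^i(\bar C)\to H^i(R\alpha_*\alpha^*\bar C)\]
be the natural map.

\begin{Th}\label{T3} Let $k,l$ be as in Theorem \ref{T1}. Let $\sE\in\HI$, and put $\sE_w=\sE\otimes\G_m^{\otimes w}$ for $w\ge 0$.\\
a) For $n\ge 0$, the following are equivalent:
\begin{thlist}
\item $\psi^i(\sE_w)$ is bijective for $w\le n$, $i\le 0$, and for $w=n+1$, $i<0$.
\item $\sE_w\otimes\G_m/l\in\HI$ for $0\le w\le n$.
\item $\sE\otimes \G_m/l\in \HI$, and $H_1(\sE_w\otimes\G_m/l)=0$ for $1\le w\le n$.
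\end{thlist}
b) They hold for all $n$ if and only if $\sE\otimes \G_m/l\in \HI$ and the map $H_0(\bar\sE_w)(R_K)\to H_0(\bar\sE_w)(\tilde A_K)$ is injective for all $w\ge 2$ and all function fields $K/k$.\\
c) For every $l$ there are $k$ and $\sE$ for which they hold with $n=0$, while $\psi^0(\sE_1)$ is not surjective.
\end{Th}

By c), the conditions of Theorem \ref{T3} can fail, and the bidegree omitted in (i) cannot be restored in general. That the Beilinson-Lichtenbaum conjecture may fail with coefficients was already known from Spie\ss\ and Yamazaki \cite{sy}.

Several ideas are borrowed. Nodal curves and henselisations along singular schemes appear in the proofs that Bloch-Kato implies Beilinson-Lichtenbaum \cite{sv,gl}; see also \cite{hoobler}. There rigidity is applied to \'etale cohomology, whereas we need it for arbitrary torsion presheaves with transfers. Our Lemma \ref{l5} follows the method of \cite{svsing}; for \emph{smooth} closed subschemes, rigidity on henselian pairs is in \cite{dru}. The cosimplicial scheme of \S\ref{s6} is modelled on Levine's tubular neighbourhoods \cite{tub}. Section \ref{s2} refines \cite[Prop. 1.1]{kahn}. The link between Hilbert's Theorem 90 and the conjecture, and the four-term complex of \S\ref{s3}, are familiar from \cite{voe2}. The new point there is a splitting (Lemma \ref{l3}) which replaces Bott inversion. The results of \cite{beo} on Bott inversion cover exceptional fields, but they use the norm residue theorem and so cannot serve here.

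I have no direct proof of (v) in Theorem \ref{T1}, hence no new proof of the norm residue theorem. Nor do I know an argument of the present kind which reaches the omitted bidegree when $\sE=\Z$.

\section{Recollections on motivic complexes and Milnor $K$-theory}\label{s1}

Throughout, $k$ is perfect and $l$ is invertible in $k$. We write $L(U)$ for the presheaf with transfers represented by $U\in\Sm$, $M(U)$ for its motive and $C_*$ for the Suslin complex. A semi-local ring is called \emph{ind-smooth} if it is a filtered colimit of semi-local rings of smooth affine $k$-schemes. Functors on $\Sm$ are extended to limits of smooth affine schemes by taking colimits. An object $C\in \DM^\eff$ is \emph{connective} if $H_i(C)=0$ for $i<0$. We shall use the following facts.

\begin{enumerate}
\item[(A)] \cite{voepre,mvw} The tensor product is right $t$-exact. For $\sH\in\HI$ and $U$ smooth connected, $\sH(U)\to\sH(k(U))$ is injective; it is bijective if the contraction $\sH_{-1}$ is $0$. For $R$ ind-smooth semi-local, $\Hom(M(\Spec R)[i],C)=H_i(C)(R)$.
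\item[(B)] \cite{voecan} $H_i(\G_m\otimes C)_{-1}\simeq H_i(C)$, by the cancellation theorem and the exactness of contraction.
\item[(C)] \cite[Th. 7.20 and Lect. 9]{mvw} If $\alpha^*\bar C$ is bounded, it comes from a complex of Galois modules over $k$, and $R\alpha_*\alpha^*\bar C\in\DM^\eff$. If $C$ is connective, then $\alpha^*(C\otimes\G_m/l)=0$. (The latter is checked over $\bar k$, where $\alpha^*$ is a tensor functor on bounded above complexes with $\Z/l$ coefficients.)
\item[(D)] \cite{gabberaff}, \cite[Th. 5.4]{bm} \'Etale cohomology with torsion coefficients is unchanged by a surjection of rings with henselian kernel, and takes Milnor squares to homotopy cartesian squares.
\item[(E)] \cite{kerz,kms} If $R$ is semi-local and ind-smooth over an infinite field, then $K_w^M(R)\iso H^w(R,\Z(w))$ for $w\ge 1$.
\end{enumerate}

In (E), $R$ need not be connected. Indeed $K_2^M=K_2$ for such rings \cite{vdk}, so $K_2^M$ commutes with finite products; the same follows for all $w\ge 1$ because the Milnor ring is quadratic.

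Let $K$ be an infinite function field over $k$, and let $R\to A$ be a surjection of semi-local $K$-algebras with henselian kernel $I$, with $R$ ind-smooth over $K$. Then $K_*^M(R)\to K_*^M(A)$ is onto, with kernel the ideal generated by $1+I$ \cite[Lemma 5.2]{kahn}. As $1+I$ is $l$-divisible, (A) and (E) give
\begin{equation}\label{eq1.1}
K_w^M(A)/l\simeq H^w(R,\Z/l(w))=(K_w^M/l)(R)\qquad (w\ge 1).
\end{equation}

By transfer, the vanishing of a sheaf of $\HI$ killed by $l$ may be checked over $k(\mu_l)$. When $\mu_l\subset k$ we choose a generator, and get an exact triangle
\begin{equation}\label{eq1.2}
\Z/l[1]\to \G_m\otimes\Z/l\to \G_m/l\to \Z/l[2].
\end{equation}

\section{Proof of {\rm (i)} $\Rightarrow$ {\rm (iv)} in Theorem \ref{T1}}\label{s2}

For $w=n+1$, (i) does not identify $K_w^M/l$ with \'etale cohomology. We make up for this with excision in algebraic $K$-theory.

For a semi-local $K$-algebra $B$, let $R(B)$ be the henselisation of the polynomial $K$-algebra on the set $B$ along the kernel of its map to $B$. It is semi-local, ind-smooth and functorial in $B$. Our Milnor square thus yields a commutative square of rings $R,R_1,R_2,R_0$. By \eqref{eq1.1} and transfer, we may assume $\mu_l\subset K$.

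Units lift from $A_0$ to $A_1$. So \eqref{eq1.1} and (i) show that the following maps are surjective:
\begin{align}
H^j(R_1,\Z/l(j))&\to H^j(R_0,\Z/l(j))&& (j\ge 1),\label{eq2.1}\\
H^j_\et(R_1,\Z/l)&\to H^j_\et(R_0,\Z/l)&& (1\le j\le n).\label{eq2.2}
\end{align}

For a functor $\Phi$ from ind-smooth semi-local rings to spectra, let $D(\Phi)$ be the total homotopy fibre of $\Phi/l$ on the square $R,R_1,R_2,R_0$. By (i), for $1\le v\le n$ the functor $R\Gamma(-,\Z/l(v))$ agrees on this square with $R\Gamma_\et(-,\Z/l)$ truncated to cohomological degrees $\le v$. The untruncated square is homotopy cartesian by (D), and the boundary map $H^v\to H^{v+1}$ of its Mayer-Vietoris sequence is $0$ by \eqref{eq2.2}. Hence
\begin{equation}\label{eq2.3}
D(\Z(v))=0\qquad (1\le v\le n).
\end{equation}

Recall the motivic tower $\dots\to F^1\to F^0$ of algebraic $K$-theory \cite{fs,tower}. It is functorial on smooth schemes, and $F^v/F^{v+1}$ is $R\Gamma(-,\Z(v))[2v]$. On ind-smooth semi-local rings, $\pi_jF^v=0$ for $j<v$, and $F^1=\tau_{\ge 1}\bK$, where $\bK$ denotes nonconnective $K$-theory.

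By Gabber's rigidity theorem \cite{gabberk}, $(\tau_{\ge 1}\bK)/l$ takes the same value on $R(B)$ and on $B$. By Weibel \cite[Prop. 1.6 and Th. 2.1]{weibel}, $\bK/l$ takes Milnor squares of $\Z[1/l]$-algebras to homotopy cartesian squares. Since $(\tau_{\le 0}\bK)/l$ has no homotopy above degree $1$, we get $\pi_jD(F^1)=0$ for $j\ge 1$. By \eqref{eq2.3},
\[\pi_wD(F^w)=\pi_wD(F^1)=0\qquad (2\le w\le n+1).\]

Put $\Phi=F^w/l$, so that $\pi_w\Phi=H^w(-,\Z/l(w))$. We have just seen that $\pi_w\Phi(R)$ injects into $\pi_w$ of the homotopy fibre product $\Phi(R_1)\times_{\Phi(R_0)}\Phi(R_2)$. By \eqref{eq1.1}, it remains to show that $\pi_{w+1}\Phi(R_1)\to\pi_{w+1}\Phi(R_0)$ is onto. There is a natural exact sequence
\[H^{w+1}(-,\Z/l(w+1))\to \pi_{w+1}\Phi\to H^{w-1}(-,\Z/l(w))\to 0.\]
As $1\le w-1\le n$, the right hand term is $H^{w-1}_\et(-,\Z/l)$ by (i). We conclude by \eqref{eq2.1} and \eqref{eq2.2}.\qed

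\begin{rk} Theorem \ref{T1} is false for $l=\car k$. Then (ii) holds, because $\Z/l(w)\simeq K_w^M/l[-w]$ \cite{glp}. But (iv) fails for $A=K[x,y]_{(x,y)}/(xy)$: the symbol $\{1+x,1+y\}$ vanishes on both branches, while its image under $d\log$ generates $\Omega^2_{A/K}\simeq K$.
\end{rk}

\section{Hilbert's Theorem 90 in place of Bott inversion}\label{s3}

Suppose for a moment that $\mu_l\subset k$, and let $E/k$ be cyclic of degree $l$, with generator $\sigma$ of its Galois group. Write $f:\Spec E\to\Spec k$, and consider the complex
\[\Theta=\big[\Z\by{{}^tf} L(\Spec E)\by{1-\sigma}L(\Spec E)\by{f}\Z\big]\]
in homological degrees $3,2,1,0$. The functor $L(\Spec E)\otimes-=f_*f^*$ is $t$-exact. Therefore, if $H^j(B)=0$ for $j<i$, then $H^j(\Theta\otimes B)=0$ for $j<i-3$ and
\begin{equation}\label{eq3.1}
H^{i-3}(\Theta\otimes B)=\Ker\big(H^i(B)\to f_*f^*H^i(B)\big).
\end{equation}

\begin{lemma}\label{l3} The object $\Theta[3]$ is a direct summand of $\Theta\otimes\G_m/l$.
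\end{lemma}

\begin{proof} Evaluate $\Theta$ and $\Theta\otimes\G_m$ on a function field $K$. If $E$ embeds in $K$, both complexes are acyclic. Otherwise they are
\[\Z\by{1}\Z\by{0}\Z\by{l}\Z\quad\text{and}\quad K^*\to (KE)^*\by{1-\sigma}(KE)^*\by{N}K^*.\]
So $\Theta$ lies in $\HI$ and is killed by $l$, and $\Theta\otimes\G_m\in\HI$ by Hilbert's Theorem 90.

Compose the last map of \eqref{eq1.2} with the Bockstein, and tensor with $\Theta$:
\[\Theta\otimes \G_m/l\to \Theta\otimes\Z/l[2]\to\Theta[3].\]
The first map is bijective on $H_3$, because its fibre $\Theta\otimes\G_m\otimes\Z/l$ has homology only in degrees $0$ and $1$. So is the second, because $\Theta$ is a sheaf killed by $l$. Finally $\Theta\otimes\G_m/l$ has no homology above degree $3$. The canonical map $H_3(\Theta\otimes\G_m/l)[3]\to\Theta\otimes\G_m/l$ therefore gives a section of the composition.
\end{proof}

We now drop the assumptions made at the start of this section.

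\begin{prop}\label{p3} Let $C\in\DM^\eff$ be connective, with $\bar C$ bounded. If $C\otimes\G_m/l\in\HI$, then $\psi^i(C)$ is bijective for all $i\le 0$.
\end{prop}

\begin{proof} Let $B$ be the fibre of $\bar C\to R\alpha_*\alpha^*\bar C$. Its cohomology is bounded below and killed by $l$, and $\alpha^*B=0$. If $B\ne 0$, let $\sH=H^i(B)$ be its lowest nonzero cohomology sheaf. We must show that $i\ge 2$.

Pick a nonzero section of $\sH$ over a function field. By transfer it stays nonzero over the perfect closure, and then over the fixed field of a pro-$l$ Sylow subgroup of the absolute Galois group. It dies in a finite extension of the latter field, which is a tower of cyclic extensions of degree $l$. So there are a perfect field $F\supset k(\mu_l)$ and a cyclic extension $E/F$ of degree $l$ such that $\sH(F)\to\sH(E)$ is not injective. Extension of scalars from $k$ to $F$ is $t$-exact and monoidal, and commutes with $R\alpha_*\alpha^*$ on bounded complexes. Thus we may assume $F=k$. Then $H^{i-3}(\Theta\otimes B)\ne 0$ by \eqref{eq3.1}.

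For a complex $\sL$ of \'etale sheaves, the sequence
\[0\to \sL\to f_*f^*\sL\by{1-\sigma} f_*f^*\sL\to \sL\to 0\]
is exact, and $f_*f^*$ commutes with $R\alpha_*$. Hence $\Theta\otimes R\alpha_*\alpha^*\bar C=0$ and $\Theta\otimes B\simeq\Theta\otimes \bar C$.

By Lemma \ref{l3}, $\Theta\otimes C[3]$ is a direct summand of $\Theta\otimes(C\otimes\G_m/l)$, which has no homology above degree $3$ by hypothesis. Thus $H^j(\Theta\otimes C)=0$ for $j<0$, and $H^j(\Theta\otimes\bar C)=0$ for $j<-1$. It follows that $i-3\ge -1$.
\end{proof}

\section{Reformulation in a finite range of weights}\label{s4}

\begin{prop}\label{p4} Conditions {\rm (i)} and {\rm (ii)} of Theorem \ref{T3} a) are equivalent. So are Conditions {\rm (i)} and {\rm (ii)} of Theorem \ref{T1}.
\end{prop}

\begin{proof} We may assume $\mu_l\subset k$. Tensoring \eqref{eq1.2} with $\sE_w$ gives an exact triangle of connective objects
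\begin{equation}\label{eq4.1}
\bar\sE_w[1]\by{\beta}\bar\sE_{w+1}\to \sE_w\otimes\G_m/l\by{+1}.
\end{equation}
By (C), $\alpha^*\beta$ is an isomorphism; in particular every $\alpha^*\bar\sE_w$ is bounded. Since $H^1(\bar\sE_w)=0$, the third term of \eqref{eq4.1} lies in $\HI$ if and only if $H^{i+1}(\bar\sE_w)\to H^i(\bar\sE_{w+1})$ is bijective for all $i<0$. Consequently, if $\psi^i(\sE_w)$ is bijective for all $i\le 0$, then
\begin{equation}\label{eq4.2}
\sE_w\otimes\G_m/l\in\HI\iff \psi^i(\sE_{w+1})\text{ is bijective for all } i<0.
\end{equation}

This proves (i) $\Rightarrow$ (ii) in Theorem \ref{T3}. Conversely, assume (ii). By \eqref{eq4.1} and induction, $\bar\sE_w$ is bounded for $w\le n$. Proposition \ref{p3} then gives (i) for $w\le n$, and \eqref{eq4.2} gives it for $w=n+1$.

Now take $\sE=\Z$. Then $\bar\sE_w=\Z/l(w)[w]$, so the two conditions (i) coincide. If $w\ge 1$ and $\sE_{w-1}\otimes\G_m/l$ lies in $\HI$, it equals $K_w^M/l$ by right exactness, and then $\sE_w\otimes\G_m/l=\G_m\otimes K_w^M/l$. By induction the two conditions (ii) coincide as well.
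\end{proof}

\begin{ex}\label{ex4} This example proves Theorem \ref{T3} c). Let $k$ be a $p$-adic field containing $\mu_l$. Choose a Galois extension with group $(\Z/l)^2$, and let $E_0,\dots,E_l$ be its subextensions of degree $l$. Let $\sE$ be the cokernel of the injection $\Z\to\bigoplus_jL(\Spec E_j)$ given by the transposes of the structural maps.

For a function field $K$, the map $K^*/l\to\bigoplus_j(K\otimes_kE_j)^*/l$ is injective. This is clear if some $E_j$ embeds in $K$. Otherwise the $K\otimes_kE_j$ are distinct cyclic extensions of $K$, and it follows from Kummer theory. Hence $\sE\otimes\G_m/l\in\HI$.

On the other hand, $\sE_1$ is the torus $T=(\prod_jR_{E_j/k}\G_m)/\G_m$, by Hilbert's Theorem 90. On $\Spec k$, the map $\psi^0(\sE_1)$ is the Kummer map $T(k)/l\to H^1(k,{}_lT)$. Its cokernel is the $l$-torsion of
\[H^1(k,T)=\Ker\Big(\Br(k)\to\bigoplus\nolimits_j\Br(E_j)\Big),\]
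which is $\Z/l$ by local class field theory.
\end{ex}

\section{A rigidity lemma, after Gabber, Suslin and Voevodsky}\label{s5}

\begin{lemma}\label{l5} Let $\sH$ be a homotopy invariant presheaf with transfers, torsion prime to the characteristic. Let $T$ be a smooth affine $k$-scheme and $T_0\subset T$ any closed subscheme. Write $T^h$ and $(T\times\A^1)^h$ for the henselisations along $T_0$ and $T_0\times\A^1$. Then
\[\sH(T^h)\iso\sH((T\times\A^1)^h).\]
\end{lemma}

\begin{proof} It suffices to show, for all pairs $(T,T_0)$, that the sections $0$ and $1$ induce the same map $\sH((T\times\A^1)^h)\to\sH(T^h)$. Indeed, one then applies this to $(T\times\A^1,T_0\times\A^1)$ and uses the multiplication of $\A^1$, as in \cite[Lemma 2.16]{mvw}.

An element of $\sH((T\times\A^1)^h)$ comes from some $x\in\sH(N)$, where $N$ is affine and $N\to T\times\A^1$ is \'etale and an isomorphism over $T_0\times\A^1$. Let $m$ be an integer invertible in $k$ with $mx=0$. After replacing $T$ by an \'etale neighbourhood of $T_0$, the two sections lift to $\sigma_0,\sigma_1:T\to N$. We may assume that $T_0\ne\emptyset$ and that $T$ is connected. We may also assume $N$ connected: the component containing $\sigma_0(T)$ contains $T_0\times\A^1$, hence also $\sigma_1(T)$.

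We first construct a good compactification, by a contraction argument (compare \cite[6.7]{blr}). Let $N^+$ be the normalisation of $\bP^1_T$ in $k(N)$. It contains $N$ as an open subset, by Zariski's main theorem. The divisor $D=\sigma_0(T)$ on $N^+$ is Cartier and affine, and $\sO(D)_{|D}$ is trivial. We get exact sequences of finitely generated $\sO(T)$-modules
\[H^0(\sO(jD))\to H^0(\sO_D)\to H^1(\sO((j-1)D))\to H^1(\sO(jD))\to 0.\]
By noetherianity, the surjections on the right are bijective for $j\gg 0$. Then $\sO(jD)$ has a section which generates it along $D$. Together with the canonical section, it defines a $T$-morphism $\phi:N^+\to\bP^1_T$ with $\phi^{-1}(\infty)=jD$. Let $N^+\to\bar N\to\bP^1_T$ be its Stein factorisation. The scheme $\bar N$ is normal, and finite and surjective over $\bP^1_T$.

Let $N^\circ\subset N$ be the open set where $\phi$ is quasi-finite. By Zariski's main theorem again, it is an open subset of $\bar N$. It contains each irreducible component of a fibre of $N\to T$ which meets $D$, since $\phi$ is not constant there. So it contains $D$ and $T_0\times\A^1$, and also $\sigma_1(T)$ after shrinking $T$ around $T_0$. The complement $N_\infty=\bar N-N^\circ$ lies in the inverse image of $\A^1_T$, which is affine. Thus $\bar N$ is a good compactification of the smooth quasi-affine curve $p:N^\circ\to T$.

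By \cite[Th. 3.1]{svsing} or \cite[Th. 7.16]{mvw}, the group of finite relative cycles of $N^\circ/T$ modulo homotopy is $\Pic(\bar N,N_\infty)$. So $z\mapsto z^*x$ defines a homomorphism $\Pic(\bar N,N_\infty)/m\to\sH(T)$. The same holds over each affine \'etale neighbourhood of $T_0$, hence over $T^h$. There the Kummer sequence embeds the relative Picard group modulo $m$ into
\[H^2_\et(T^h,Rp_!\mu_m)\simeq H^2_\et(T_0,(Rp_!\mu_m)_{|T_0})\simeq H^0(T_0,\Z/m).\]
The first isomorphism is (D). The second follows from proper base change, as $p^{-1}(T_0)=T_0\times\A^1$. The image of a relative cycle is its fibrewise degree. Hence the class of $\sigma_0-\sigma_1$ is $0$, and $\sigma_0^*x=\sigma_1^*x$ in $\sH(T^h)$.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{s6}

Put $X=\G_m\otimes\sF$. Multiplying an element of $\sT_{i+1}(K)$ by the loop of the polygon gives a class of homological degree $i$ on $Z_K$. We shall extend this class to an \'etale neighbourhood of $Z_K$ in $W_K$. The factor $\G_m$ reduces the problem to extending a line bundle.

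\subsection*{A line bundle}
Let $\tilde Z=\coprod \ell_j$, and let $\Sigma=\{v_1,\dots,v_r\}$ be the set of vertices of $Z$, where $v_j$ is the image of $1\in\ell_j$. Define $s_0,s_1:\Sigma\to\tilde Z$ by $s_1(v_j)=1\in\ell_j$ and $s_0(v_j)=0\in\ell_{j+1}$. Put
\[M(Z)=\big[L(\Sigma)\by{s_1-s_0}L(\tilde Z)\big],\]
in homological degrees $1,0$. For $U,V$ smooth, a morphism $Z\times U\to V$ induces a chain map $M(Z)\otimes L(U)\to L(V)$. Let $\partial:M(Z)\to\Z[1]$ be the projection to the summand indexed by $v_1$.

Let $\Gamma=\A^1-0$, with coordinate $u$; we also write $u$ for the projection $M(\Gamma)=\Z\oplus\G_m\to\G_m$. Define $g:Z\times\Gamma\to\bP^1$ by
\[g(t,u)=[1-t+ut:t(1-t)]\text{ on }\ell_1\times\Gamma,\]
and by $g=[1:0]$ on the other sides. Then $g^*\sO(1)$ is obtained from the trivial line bundle on $\tilde Z\times\Gamma$ by gluing with $u^{\pm1}$ at $v_1$ and with $1$ at the other vertices. In other words, if $c:M(\bP^1)\to\G_m[1]$ is the class of $\sO(1)$, then
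\begin{equation}\label{eq6.1}
c\circ g=\pm\,\partial\otimes u:M(Z)\otimes M(\Gamma)\to\G_m[1].
\end{equation}

Line bundles, and generating sections of them, lift along affine henselian pairs. So $g$ extends to a morphism $g:N\to\bP^1$, where $N\to W\times\Gamma$ is affine, \'etale and an isomorphism over $Z\times\Gamma$.

\subsection*{Lifting cycles}
Let $S^q$ be the henselisation of $W\times\Delta^q_K$ along $Z\times\Delta^q_K$. The $S^q$ form a cosimplicial scheme. For $V\in\Sm$, write $c(S^q,V)$ for the group of finite correspondences, and let $c_W(S^q,N\times V)\subset c(S^q,N\times V)$ be the subgroup of those supported on $S^q\times_WN\times V$.

\begin{lemma}\label{l6} The projection $N\to\Gamma$ induces an isomorphism
\[c_W(S^q,N\times V)\iso c(S^q,\Gamma\times V).\]
\end{lemma}

\begin{proof} The map $\pi:S^q\times_WN\times V\to S^q\times\Gamma\times V$ is \'etale and separated, and is an isomorphism over $Z\times\Delta_K^q$. Let $T$ be an integral closed subscheme of its target, finite over $S^q$. Then $T$ is henselian along the inverse image $T_0$ of $Z\times\Delta_K^q$. So $\pi^{-1}(T)\to T$ has a section, whose image $T'$ is open and closed and contains $\pi^{-1}(T_0)$. An integral closed subscheme of $\pi^{-1}(T)$ which is finite over $S^q$ has a point above a closed point of $S^q$, hence meets $\pi^{-1}(T_0)$, hence lies in $T'$. Thus $\pi$ matches the bases of the two groups.
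\end{proof}

We obtain maps
\[c(\Delta^q_K,\Gamma\times V)\to c(S^q,\Gamma\times V)\xleftarrow{\sim}c_W(S^q,N\times V)\by{g}c(S^q,\bP^1\times V).\]
Each of the three arrows is given by composition of correspondences. So they are simplicial in $q$, and natural for finite correspondences in $V$.

Choose a left resolution $Y$ of the presheaf $\sF$ by direct sums of presheaves $L(V)$. Put $P=L(\bP^1)\otimes Y$ and $Q=C_*P$, the tensor product being here that of presheaves with transfers. Then $Q$ represents $M(\bP^1)\otimes\sF$, and $C_*(L(\Gamma)\otimes Y)$ represents $M(\Gamma)\otimes\sF$. Passing to total complexes, the above maps give the first arrow of
\begin{equation}\label{eq6.2}
C_*(L(\Gamma)\otimes Y)(K)\by{\lambda}P(S^\bullet)\to Q(S^\bullet)\xleftarrow{\ a\ } Q(S^0).
\end{equation}

The homology presheaves of $Q$ are homotopy invariant. They are also torsion prime to the characteristic: after inverting the integers invertible in $k$, the complex of projectives $Y$ becomes acyclic, hence contractible. By Lemma \ref{l5}, each simplicial group $H_j(Q)(S^\bullet)$ is constant. Therefore $a$ is a quasi-isomorphism.

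Now $\sT_{i+1}(K)$ is a direct summand of $H_{i+1}$ of the first complex in \eqref{eq6.2}. We get a homomorphism
\begin{multline*}
\theta:\sT_{i+1}(K)\to H_{i+1}(Q(S^0))\to\Hom(M(S^0)[i+1],M(\bP^1)\otimes\sF)\\
\by{c\otimes 1}\Hom(M(S^0)[i],X).
\end{multline*}

\subsection*{Restriction to the polygon}
Put $M(Z_K)=M(Z)\otimes L(\Spec K)$.

\begin{lemma}\label{l6.2} For $b\in\sT_{i+1}(K)$, the restriction of $\theta(b)$ to $M(Z_K)[i]$ is $\pm\,\partial\otimes b$.
\end{lemma}

\begin{proof} For a complex $P'$ of presheaves with transfers, write $P'(Z_K)$ for the complex of homomorphisms from $M(Z_K)$ to $P'$. Restriction along $Z\times\Delta_K^\bullet\to S^\bullet$ gives a commutative diagram
\[\begin{CD}
P(S^\bullet)@>>> Q(S^\bullet)@<{a}<< Q(S^0)\\
@VVV @VVV @VVV\\
(C_*P)(Z_K)@>>> (C_*Q)(Z_K)@<<< Q(Z_K).
\end{CD}\]
The bottom row comes from chain maps $C_*P\to C_*Q\leftarrow Q$. They commute with the canonical maps from $P$, which are isomorphisms in $\DM^\eff$. So, if $z$ is a cycle representing $b$, we may compute the restriction of $\theta(b)$ from that of $\lambda(z)$.

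Since $N\to W\times\Gamma$ is an isomorphism over $Z\times\Gamma$, the restriction of $\lambda(z)$ is $(g\otimes 1_Y)\circ(1_{M(Z)}\otimes z)$. We conclude by \eqref{eq6.1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}] Let $\hat M=[L(\Sigma_K)\to L(\Spec\tilde A_K)]$ be the semi-local version of $M(Z_K)$. It maps to $M(Z_K)$ and to $L(\Spec R_K)$, compatibly with their maps to $L(S^0)$. By (A) we have an exact sequence
\[\sT_{i+1}(\tilde A_K)\by{s_1^*-s_0^*}\sT_{i+1}(K)^r\to\Hom(\hat M[i],X)\to\sT_i(\tilde A_K).\]
By (B), $(\sT_{i+1})_{-1}=H_{i+1}(\sF)=0$. So $\sT_{i+1}(\tilde A_K)=\sT_{i+1}(\tilde Z_K)=\sT_{i+1}(K)^r$ by (A), and the first map is $(b_j)\mapsto(b_j-b_{j+1})$. The sum of coordinates identifies its cokernel with $\sT_{i+1}(K)$. Restriction from $R_K$ to $\hat M$ therefore defines a homomorphism
\[\rho:\Ker\big(\sT_i(R_K)\to\sT_i(\tilde A_K)\big)\to\sT_{i+1}(K).\]
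By Lemma \ref{l6.2}, the restriction of $\theta(b)$ to $\hat M[i]$ is the image of $\pm(b,0,\dots,0)$. Hence $\theta(b)_{|R_K}$ lies in the source of $\rho$, and $\rho(\theta(b)_{|R_K})=\pm b$. This proves the first assertion. The second follows by induction, since a sheaf of $\HI$ which vanishes on function fields is $0$.
\end{proof}

\begin{rk} For $\sF=\Z/l$ we have $\sT_0=\G_m/l$ and $\sT_1=\mu_l$. Theorem \ref{T2} then puts $\mu_l(K)$ in the kernel of $A_K^*/l\to\tilde A_K^*/l$. This is the failure in weight $1$ noted in \cite[Rk. 1.2]{kahn}.
\end{rk}

\section{End of proof of Theorems \ref{T1} and \ref{T3}}

\begin{proof}[End of proof of Theorem \ref{T1}] We have (i) $\iff$ (ii) by Proposition \ref{p4}, (i) $\Rightarrow$ (iv) by \S\ref{s2}, and (iii) $\Rightarrow$ (ii) by Theorem \ref{T2}. Consider the statement

\smallskip
\noindent$(*_r)$ \quad $K_w^M(A_K)/l\to K_w^M(\tilde A_K)/l$ is injective for all $w,K$ as in (iv).
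\smallskip

Then (vi) is $(*_3)$. Also (v) is equivalent to $(*_1)$, since for $r=1$ the group $K_w^M(\tilde A_K)/l$ injects into $K_w^M(K(t))/l$ by (A) and (E). It remains to prove (iv) $\Rightarrow(*_r)\Rightarrow$ (iii) for any $r$.

For the first implication, apply (iv) to the Milnor square $A_K=\tilde A_K\times_{K^{2r}}K^r$, and note that $A_K\to K^r$ factors through $\tilde A_K$.

For the second, let $1\le w\le n$ and take $\sF=K_w^M/l$, $i=0$ in Theorem \ref{T2}. Then $\sT_0=K_{w+1}^M/l$. For $K$ infinite, \eqref{eq1.1} identifies $\sT_0(R_K)\to\sT_0(\tilde A_K)$ with the map of $(*_r)$ in weight $w+1$. Hence $\sT_1(K)=0$. For $K$ finite, $\sT_1(K)$ injects into $\sT_1(K(t))=0$. So $\sT_1=0$.
\end{proof}

\begin{proof}[End of proof of Theorem \ref{T3}] Put $\sG_w=H_0(\bar\sE_w)$. By right exactness,
\[\sG_{w+1}=H_0(\sE_w\otimes\G_m/l)=H_0(\G_m\otimes\sG_w).\]
If $w\ge 1$ and $\sE_{w-1}\otimes\G_m/l\in\HI$, then $\sE_w\otimes\G_m/l=\G_m\otimes\sG_w$. By Theorem \ref{T2}, this object lies in $\HI$ as soon as its $H_1$ vanishes, or as soon as $\sG_{w+1}(R_K)\to\sG_{w+1}(\tilde A_K)$ is injective for all $K$. Induction on $w$ gives (iii) $\Rightarrow$ (ii) in a), and the ``if'' part of b). With Proposition \ref{p4} this proves a), and c) is Example \ref{ex4}.

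Assume now that the conditions of a) hold for all $n$, and let $w\ge 2$. By transfer we may assume $\mu_l\subset k$. Put $\sL=\alpha^*\bar\sE$, a bounded complex of Galois modules over $k$. By \eqref{eq4.1}, $\alpha^*\bar\sE_v\simeq\sL[v]$, so $\sG_v(R)=H^v_\et(R,\sL)$ for all $v\ge 0$ and all ind-smooth semi-local $R$. By (D), $\sG_w(R_K)=H^w_\et(A_K,\sL)$. The Mayer-Vietoris sequence of $A_K=\tilde A_K\times_{K^{2r}}K^r$ shows that this group injects into $\sG_w(\tilde A_K)$, provided that
\[\sG_{w-1}(\tilde A_K)\to\sG_{w-1}(K)^{2r}\]
is surjective. Now $\sG_{w-1}(K)=H_0(\G_m\otimes\sG_{w-2})(K)$ is generated by elements $\Tr_{K'/K}(u\cdot y)$ with $K'/K$ finite, $u\in K'^*$ and $y\in\sG_{w-2}(K')$. The section $\Tr_{K'/K}((1-t+ut)\cdot y)$ is defined on the semi-local ring of $\A^1_K$ at $\{0,1\}$. It takes the value $0$ at $t=0$ and the value $\Tr_{K'/K}(u\cdot y)$ at $t=1$. Using the symmetry $t\mapsto 1-t$ as well, we get the required surjectivity.
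\end{proof}

\begin{thebibliography}{99}
\bibitem{aus} M. Auslander, {\it Modules over unramified regular local rings}, Illinois J. Math. {\bf 5} (1961), 631--647.
\bibitem{beo} T. Bachmann, E. Elmanto, P. A. \O stv\ae r, {\it On \'etale motivic spectra and Voevodsky's convergence conjecture}, arXiv:2003.04006.
\bibitem{bm} B. Bhatt, A. Mathew, {\it The arc-topology}, Duke Math. J. {\bf 170} (2021), 1899--1988.
\bibitem{blr} S. Bosch, W. L\"utkebohmert, M. Raynaud, N\'eron models, Springer, 1990.
\bibitem{dru} A. Druzhinin, {\it Rigidity for smooth affine pairs over a field}, arXiv:1809.04158.
\bibitem{fs} E. Friedlander, A. Suslin, {\it The spectral sequence relating algebraic $K$-theory to motivic cohomology}, Ann. Sci. \'Ecole Norm. Sup. {\bf 35} (2002), 773--875.
\bibitem{gabberk} O. Gabber, {\it $K$-theory of Henselian local rings and Henselian pairs}, Contemp. Math. {\bf 126} (1992), 59--70.
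\bibitem{gabberaff} O. Gabber, {\it Affine analog of the proper base change theorem}, Israel J. Math. {\bf 87} (1994), 325--335.
\bibitem{glp} T. Geisser, M. Levine, {\it The $K$-theory of fields in characteristic $p$}, Invent. Math. {\bf 139} (2000), 459--493.
\bibitem{gl} T. Geisser, M. Levine, {\it The Bloch-Kato conjecture and a theorem of Suslin-Voevodsky}, J. Reine Angew. Math. {\bf 530} (2001), 55--103.
\bibitem{hoobler} R. Hoobler, {\it The Merkuriev-Suslin theorem for any semi-local ring}, arXiv:math/0503282.
\bibitem{kahn} B. Kahn, {\it Multiplicative properties of the multiplicative group}, arXiv:1706.02522.
\bibitem{vdk} W. van der Kallen, {\it The $K_2$ of rings with many units}, Ann. Sci. \'Ecole Norm. Sup. {\bf 10} (1977), 473--515.
\bibitem{kerz} M. Kerz, {\it The Gersten conjecture for Milnor $K$-theory}, Invent. Math. {\bf 175} (2009), 1--33.
\bibitem{kms} M. Kerz, S. M\"uller-Stach, {\it The Milnor-Chow homomorphism revisited}, arXiv:math/0601175.
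\bibitem{bott} M. Levine, {\it Inverting the motivic Bott element}, $K$-Theory {\bf 19} (2000), 1--28.
\bibitem{tub} M. Levine, {\it Motivic tubular neighborhoods}, Doc. Math. {\bf 12} (2007), 71--146.
\bibitem{tower} M. Levine, {\it The homotopy coniveau tower}, J. Topol. {\bf 1} (2008), 217--267.
\bibitem{lic} S. Lichtenbaum, {\it On the vanishing of Tor in regular local rings}, Illinois J. Math. {\bf 10} (1966), 220--226.
\bibitem{mvw} C. Mazza, V. Voevodsky, C. Weibel, Lecture notes on motivic cohomology, Clay Math. Monographs {\bf 2}, AMS, 2006.
\bibitem{sy} M. Spie\ss, T. Yamazaki, {\it A counterexample to generalizations of the Milnor-Bloch-Kato conjecture}, J. $K$-Theory {\bf 4} (2009), 77--90.
\bibitem{svsing} A. Suslin, V. Voevodsky, {\it Singular homology of abstract algebraic varieties}, Invent. Math. {\bf 123} (1996), 61--94.
\bibitem{sv} A. Suslin, V. Voevodsky, {\it Bloch-Kato conjecture and motivic cohomology with finite coefficients}, in The arithmetic and geometry of algebraic cycles, Kluwer, 2000, 117--189.
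\bibitem{voepre} V. Voevodsky, {\it Cohomological theory of presheaves with transfers}, in Cycles, transfers, and motivic homology theories, Ann. of Math. Stud. {\bf 143}, 2000, 87--137.
\bibitem{voe2} V. Voevodsky, {\it Motivic cohomology with $\Z/2$-coefficients}, Publ. Math. IH\'ES {\bf 98} (2003), 59--104.
\bibitem{voecan} V. Voevodsky, {\it Cancellation theorem}, Doc. Math., Extra volume Suslin (2010), 671--685.
\bibitem{voeann} V. Voevodsky, {\it On motivic cohomology with $\Z/l$-coefficients}, Ann. of Math. {\bf 174} (2011), 401--438.
\bibitem{weibel} C. Weibel, {\it Homotopy algebraic $K$-theory}, Contemp. Math. {\bf 83} (1989), 461--488.
\end{thebibliography}

\end{document}
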